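# Harmonic Analysis on Quantum Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Plancherel theorem is proved for the quantum anti-de Sitter (AdS) space of every dimension $d+1\ge4$ at real $q$, and for its universal cover. The invariant integrals are classified. The d'Alembertian is shown to be essentially self-adjoint for $d\geq4$ and to have a unique extension compatible with the symmetry for $d=3$. The square-integrable functions are decomposed, with explicit measure, into irreducible unitary representations of $U_q(so(2,d))$. These form a principal series, discrete series of positive and negative energy, and an infinite strange series with no classical counterpart.

## 1 Introduction

The classical AdS space of dimension $d+1$ is the quadric
$$X_0^2+X_{d+1}^2-X_1^2-\dots-X_d^2=1 .$$
With $t=X_1^2+\dots+X_d^2$ and a periodic time $\tau$, its metric is
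$$ds^2=-(1+t)\,d\tau^2+\frac{dt^2}{4t(1+t)}+t\,d\Omega_{d-1}^2 .$$
Under the isometry group, its square-integrable functions split into a principal series and discrete series of lowest energy $\Delta>d/2$, together with their conjugates [1]. The discrete series describe scalar particles of squared mass $\Delta(\Delta-d)$, above the Breitenlohner–Freedman bound $-d^2/4$ [2].

Chang [3] obtained a quantum $AdS_4$ as a real form of the quantum orthogonal sphere of Faddeev, Reshetikhin and Takhtajan (FRT) [4]. He determined the conjugations of its coordinates, its derivatives and its symmetry algebra, as a basis for field theory. These results are algebraic. They do not say whether the wave operator is self-adjoint, or which representations occur among normalizable fields.

Several parts of this problem have been studied since. Lattice representations of the coordinates appear in [5]. At roots of unity, Steinacker constructed Hilbert spaces of scalar fields from finite-dimensional representations [6]. For real $q$, harmonic analysis is well developed on quantum $SU(1,1)$, which is the case $d=2$ [7, 8, 9]. Radial spectral measures are known on quantum complex hyperbolic spaces [10], and strange series are known for some algebras of higher rank [11]. To our knowledge, no Plancherel decomposition has been given for quantum AdS space with real $q$ and $d\ge3$.

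In this paper we give that decomposition for all $d\ge3$ and all invariant integrals. For the space of [3] with a lattice integral it reads
$$L^2(AdS_4^q)\cong\bigoplus_{\varepsilon=0,1}\Big(\int^\oplus_{(0,\pi)}\mathcal P_\varepsilon(e^{i\psi})\,d\psi\ \oplus\bigoplus_{z\in Z_{\varepsilon,\xi}}\mathcal P_\varepsilon(z)\Big)\oplus\bigoplus_{\Delta=2}^\infty\big(\mathcal D^+_\Delta\oplus\mathcal D^-_\Delta\big).$$
Here $Z_{\varepsilon,\xi}$ is an infinite geometric progression in $(-1,0)$, which depends on the lattice $\xi q^{2\mathbb Z}$ supporting the integral. All the representations are irreducible and inequivalent.

We borrow several methods. Variables are separated as Iorgov and Klimyk did on the compact sphere [12]. Non-polynomial functions are adjoined in the manner of Vaksman's school [13]. Irreducibility is read off from transitions between compact types, as in Howe and Tan [14]. The radial transform turns out to be the little $q$-Jacobi transform of [7, 8], whose operator has known Darboux factorizations [15]. That one-variable transform is not new. We derive it again because we need a particular boundary condition and resonant parameters.

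Section 2 recalls the quantum AdS algebra and space. In Section 3 the algebra is realized by difference operators. Section 4 treats integration, and Section 5 the d'Alembertian. The radial spectral measure is computed in Section 6. Section 7 contains the Plancherel theorem.

## 2 Quantum AdS algebra and quantum AdS space

Throughout, $d\ge3$, $0<q<1$ and $Q=q^2$. Reversing the order of the coordinates exchanges $q$ and $q^{-1}$.

Let $U=U_q(so(d+2))$ have generators $E_i,F_i,K_i^{\pm1}$, with the coproduct of [16], with $(e_i,e_j)=\delta_{ij}$ and with $\alpha_1=e_1-e_2$. On a product of functions it acts by
$$E_i(gh)=(E_ig)h+(K_ig)(E_ih),\qquad F_i(gh)=(F_ig)(K_i^{-1}h)+g(F_ih). \tag{1}$$
We write $E,F,K$ for $E_1,F_1,K_1$. The quantum AdS algebra is the real form
$$K_i^*=K_i,\qquad E^*=-KF,\qquad E_i^*=K_iF_i\quad(i\ge2). \tag{2}$$
For $d=3$ this is the real-$q$ conjugation of [3], up to a change of generators. The generators with $i\ge2$ give a compact subalgebra $U_0=U_q(so(d))$. Together with $K^{\pm1}$ they generate $U_{\mathfrak k}$, the deformation of $so(2)\oplus so(d)$.

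The quantum AdS space is the FRT sphere in $d+2$ coordinates, with the conjugation compatible with (2) [3, 6]. Denote this algebra by $\mathcal A$. Let $a,b$ be the coordinates of weights $e_1,-e_1$. The other $d$ coordinates $y$ generate a $d$-dimensional quantum Euclidean space $\mathcal E$, whose central invariant length we call $t$. Among them are $u,v$, of weights $e_2,-e_2$.

After rescaling the coordinates, the FRT relations are those of $\mathcal E$ together with
$$ay=qya,\qquad yb=qby,\qquad ba=1+t,\qquad ab=1+Qt. \tag{3}$$
The conjugation is the compact one on $\mathcal E$, and $a^*=b$, $u^*=v$, $t^*=t$. The nonzero actions of $E$ and $F$ on the coordinates are
$$Eu=a,\qquad Eb=q^{-2}v,\qquad Fa=u,\qquad Fv=q^2b. \tag{4}$$
The element $K$ multiplies $a,v$ by $q$, multiplies $u,b$ by $q^{-1}$, and fixes the other coordinates. The subalgebra $U_0$ acts trivially on $a$, $b$ and $t$. Compatibility of the two conjugations means $(Xg)^*=S(X)^*g^*$, where $S$ is the antipode. For $X=E$ this reads $(Eg)^*=q^{-2}F(g^*)$.

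We use three standard facts about $\mathcal E$ [4, 12, 17].

1. One has $\mathcal E=\bigoplus_{\ell\ge0}H_\ell\otimes\mathbb C[t]$. The space $H_\ell$ of harmonic polynomials of degree $\ell$ is an irreducible $U_0$-module, with highest vector $u^\ell$ and lowest vector $v^\ell$.
2. Let $P:\mathcal E\to\mathbb C[t]$ be the invariant projection. For $Y\in H_\ell$ and $Y'\in H_{\ell'}$, one has $P(Y^*Y')=\delta_{\ell\ell'}(Y,Y')\,t^\ell$, where $(\cdot,\cdot)$ is a positive definite invariant scalar product.
3. The element $uv-Qvu$ is a multiple of $t$. Also $P(vu)=q^{d-2}P(uv)$, where $q^{d-2}$ is the ratio of the corner entries of the quantum metric.

From (3) and (4) we get $Et=q^{-3}av$, $Ft=bu$ and $E(uv-Qvu)=(1-Q)av$. Hence $uv-Qvu=q^3(1-Q)t$, and
$$P(uv)=\frac{q^3(1-Q)}{1-q^d}\;t. \tag{5}$$

We write $(X_1,\dots,X_k)_\infty=\prod_i\prod_{j\ge0}(1-X_iQ^j)$ and $\theta(X)=(X,Q/X)_\infty$. Then $\theta(QX)=-\theta(X)/X$. We also put
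$$[r]=\frac{q^r-q^{-r}}{q-q^{-1}},\qquad \chi(r)=q^r+q^{-r},\qquad s=\ell+\frac d2 .$$

## 3 Realization of the quantum AdS algebra by difference operators

Polynomials are not square integrable, so we enlarge $\mathcal A$. Let $\mathbb F$ be the algebra of all complex functions of $t>0$. Put
$$\mathcal F=\bigoplus_{m\in\mathbb R}\ \bigoplus_{\ell\ge0}V_{m,\ell}\otimes\mathbb F,\qquad V_{m,\ell}=a^mH_\ell .$$
The product is that of $\mathcal E\otimes_{\mathbb C[t]}\mathbb F$, together with
$$a^ma^{m'}=a^{m+m'},\qquad a^my=q^mya^m,\qquad a^mf(t)=f(Q^mt)a^m .$$
The algebra $\mathcal A$ is contained in $\mathcal F$ through $b=(1+t)a^{-1}$. The label $m$ is the energy. Integer $m$ describes AdS space itself, and real $m$ its universal cover.

We extend the conjugation by $f^*=\bar f$ and
$$(a^m)^*=w_m(t)\,a^{-m}=a^{-m}\,w_{-m}(t)^{-1},\qquad w_m(t)=\frac{(-Q^{1-m}t)_\infty}{(-Qt)_\infty}. \tag{6}$$
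This is an anti-multiplicative involution, because $w_{m'}(t)\,w_m(Q^{-m'}t)=w_{m+m'}(t)$. We shall also use
$$w_{m+1}(t)=(1+Q^{-m}t)\,w_m(t),\qquad w_{m+1}(Qt)=(1+Qt)\,w_m(t). \tag{7}$$

Let $Df=\big(f(t)-f(Qt)\big)/\big((1-Q)t\big)$. For positive integer $m$ and polynomial $f$, the rule (1) gives
$$Ka^m=q^ma^m,\qquad Ea^m=0,\qquad Fa^m=[m]\,ua^{m-1},$$
$$Kf=f,\qquad Ef=q^{-3}av\,(Df)(t/Q),\qquad Ff=bu\,Df. \tag{8}$$
We adopt these formulas for all real $m$ and all $f\in\mathbb F$, and let $U_0$ act trivially on $a^m$ and $f$. The action on $a^mYf$, with $Y\in H_\ell$, is then defined by (1).

This makes $\mathcal F$ a $U$-module algebra. To see it, fix $Y,Y'$ and put the rule (1) for the product $a^mYf\cdot a^{m'}Y'f'$ in normal order. It becomes finitely many identities
$$\sum_{i,j}p_{ij}(q^m,q^{m'},t)\,f(Q^{i-m'}t)\,f'(Q^jt)=0,$$
where the $p_{ij}$ are Laurent polynomials independent of $f,f'$. These identities hold for large integers $m,m'$ and all monomials $f,f'$, since they then hold in $\mathcal A$. The sequences $k\mapsto Q^{ik}$ are linearly independent, so every $p_{ij}$ vanishes for such $m,m'$, and hence identically. The same argument proves the defining relations of $U$ on $a^mYf$.

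The action is simple on extremal vectors. Using (3) and (8), we find
$$E(a^mv^\ell f)=\frac{q^{m-1}}{1-Q}\,a^{m+1}v^{\ell+1}Af,\qquad F(a^mu^\ell f)=\frac{q^{\ell}}{1-Q}\,a^{m-1}u^{\ell+1}Bf, \tag{9}$$
where
$$Af=\frac{f(t/Q)-f(t)}t,\qquad Bf=\frac{(1+Q^{1-m}t)f(t)-(1+Qt)f(Qt)}t. \tag{10}$$
For the second formula, the two contributing terms add up to $q^\ell a^{m-1}u^{\ell+1}\big(q^{1-m}[m]f+(1+Qt)Df\big)$.

The action is compatible with the conjugation. This is clear for $U_{\mathfrak k}$. The elements satisfying $(Eg)^*=q^{-2}F(g^*)$ form a subalgebra, by (1). It contains $\mathcal E$, and it contains $\mathbb F$ by (8). It contains $a^m$ because $B(1/w_m)=0$ by (7), so that $F\big((a^m)^*\big)=0$ by (6) and (9). Hence it is all of $\mathcal F$. The condition for $F$ follows on replacing $g$ by $g^*$.

We now extend (9) to all vectors. The $V_{m,\ell}$ are pairwise inequivalent irreducible $U_{\mathfrak k}$-modules, which we call *types*. By the Serre relations, $E$ is the lowest vector of a module $\mathfrak p\cong V_{1,1}$ under the adjoint action of $U_{\mathfrak k}$. For fixed $f$, the map
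$$\mathfrak p\otimes V_{m,\ell}\to\mathcal F,\qquad X\otimes g\mapsto X(gf),$$
is $U_{\mathfrak k}$-linear.

The product $H_1\otimes H_\ell$ contains $H_{\ell+1}$ once, and $H_{\ell-1}$ once if $\ell\ge1$. It contains no other $H_k$, except possibly $H_\ell$ when $d=3$. That component does not contribute, since $E$ changes the parity of the degree in $y$.

By Schur's lemma, the component of $E(gf)$ of type $(m+1,\ell+1)$ has the form $(Tg)f'$. Here $T$ is independent of $f$, and $f'$ is independent of $g$. By (9) we may take $f'=Af$, and $T\ne0$. The same reasoning applies to the highest vector $FK$. We conclude:

**Proposition 1.** *The generator $E$ maps type $(m,\ell)$ into the types $(m+1,\ell\pm1)$, and $F$ maps it into the types $(m-1,\ell\pm1)$. The parts that raise $\ell$ are $T\otimes A$ and $T'\otimes B$ respectively, where $T,T'$ are nonzero linear maps between the finite-dimensional types.*

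In particular, $U$ preserves the class $\varepsilon=m-\ell\in\mathbb R/2\mathbb Z$, which we call the *sector*.

## 4 Integration on the quantum AdS space

A $U_{\mathfrak k}$-invariant functional depends only on the component $g_0(t)$ of type $(0,0)$. By an *integral* we mean a functional $I(g)=\int g_0\,d\nu$, where $\nu$ is a positive Radon measure on $(0,\infty)$ and $g$ has continuous coefficients of compact support.

By Proposition 1 and conservation of weight, $(Eg)_0$ receives a contribution only from terms $g=a^{-1}uf$. For these,
$$Eg=q^{-1}f+q^{-6}uv\,(Df)(t/Q).$$
Equation (5) then gives
$$(Eg)_0=\frac{f(t/Q)-q^df(t)}{q(1-q^d)} .$$
Thus $I\circ E=0$ exactly when $t^{-d/2}d\nu$ is invariant under $t\mapsto Qt$. Invariance under $F$ follows by conjugation. We have proved:

**Proposition 2.** *The invariant integrals are exactly the positive superpositions, over $\xi\in(Q,1]$, of*
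$$I_\xi(g)=\sum_{t\in\Lambda}t^{d/2}g_0(t),\qquad \Lambda=\xi Q^{\mathbb Z}.$$

It therefore suffices to treat $I_\xi$, for which continuity of the coefficients is not needed. Put $\langle g,h\rangle=I_\xi(g^*h)$. Invariance gives $I_\xi((Xg)h)=I_\xi(g\,S(X)h)$, and hence $\langle Xg,h\rangle=\langle g,X^*h\rangle$. Different types are orthogonal. Within one type, (6) gives
$$\langle a^mYf,a^mY'f'\rangle=(Y,Y')\sum_{t\in\Lambda}W(t)\overline{f(t)}f'(t),\qquad W=W_{m,\ell}=t^sw_m(t)>0. \tag{11}$$
Dividing out null vectors and completing, we obtain for each sector the Hilbert space
$$\mathcal H_{\varepsilon,\xi}=\bigoplus_{m-\ell\in\varepsilon+2\mathbb Z}V_{m,\ell}\otimes L^2(\Lambda,W_{m,\ell}).$$
We call a vector *finite* if it has finitely many types and finite support in $\Lambda$. The finite vectors carry a $*$-representation of $U$. The $L^2$ space of quantum AdS is $\mathcal H_{0,\xi}\oplus\mathcal H_{1,\xi}$. That of the universal cover is the direct integral over all $\varepsilon$.

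Summation by parts, using (7), gives the formal adjoints of (10):
$$A^\dagger h=Q^s(1+Qt)h(Qt)-(1+Q^{-m}t)h(t),\qquad B^\dagger h=h(t)-Q^{-s}h(t/Q). \tag{12}$$
They map the types $(m+1,\ell+1)$ and $(m-1,\ell+1)$, respectively, to $(m,\ell)$.

Since $E^*=-KF$, the parts of $E$ and $F$ that lower $\ell$ are
$$-(KT')^\dagger\otimes B^\dagger\qquad\text{and}\qquad -K^{-1}T^\dagger\otimes A^\dagger. \tag{13}$$
These are identities between difference operators on every lattice, so they hold on all of $\mathcal F$. Thus the radial action of $U$ consists of the four *ladder operators* $A,B,A^\dagger,B^\dagger$, each accompanied by a nonzero map between types.

## 5 D'Alembertian on the quantum AdS space

Let $C$ act on the radial factor of type $(m,\ell)$ by
$$C_{m,\ell}f=q^{m+s}\Big(1+\frac1{Qt}\Big)f(Qt)+q^{-m-s}\Big(1+\frac{Q^m}t\Big)f(t/Q)-\frac{q^{m-1}\chi(s-1)}t\,f(t). \tag{14}$$
Multiplying out (10) and (12) gives
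$$\begin{aligned}
q^{m-s}A^\dagger A&=\chi(s+m)-C_{m,\ell},& q^{m-s}AA^\dagger&=\chi(s+m)-C_{m+1,\ell+1},\\
q^{m+s-2}B^\dagger B&=\chi(s-m)-C_{m,\ell},& q^{m+s-2}BB^\dagger&=\chi(s-m)-C_{m-1,\ell+1}.
\end{aligned} \tag{15}$$
Hence $C$ commutes with the ladder operators, and so with $U$. It is symmetric on finite vectors. We define the d'Alembertian by
$$\Box=\frac{C-\chi(d/2)}{(q^{1/2}-q^{-1/2})^2}.$$
Since $A1=0$, the operator $C$ acts as $\chi(k+d/2)$ on the spherical harmonics $U\cdot a^k\subset\mathcal A$. The eigenvalue of $\Box$ there tends to $k(k+d)$ as $q\to1$.

This is the wave operator of the covariant calculus used in [3]. Let $L$ be the invariant length in the ambient $(d+2)$-dimensional space. That calculus satisfies $(x\cdot\partial)L=(1+q^{-d})L+QL\,(x\cdot\partial)$. Its dilatation $1+(Q-1)\,x\cdot\partial+c\,L\,\partial\cdot\partial$, with a constant $c\neq0$, multiplies each coordinate by $Q$ [18]. For $h$ harmonic of degree $k$, these two facts give
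$$c\,L\,\partial\cdot\partial\,(L^jh)=(Q^j-1)(Q^{j+k}-q^{-d})\,L^jh .$$
On functions of degree zero we have $j=-k/2$, and the factor equals $-q^{-d/2}\big(\chi(k+d/2)-\chi(d/2)\big)$. So $\Box$ is a constant multiple of the ambient Laplacian acting on functions of degree zero.

We turn to self-adjointness. In an orthonormal basis, $C_{m,\ell}$ is a doubly infinite Jacobi matrix, so Weyl's alternative applies [19]. Its entries are bounded as $t\to\infty$, and that end is limit point.

At the eigenvalue $\chi(s+m)$, one solution is $1$. A second solution $f_1$ is given by $Af_1=t^{-s}/w_{m+1}(t)$, since $A^\dagger$ annihilates this function. As $t\to0$, $f_1$ is asymptotic to a nonzero multiple of $t^{1-s}$. It is square summable there exactly when $s<2$. Therefore $C_{m,\ell}$ is essentially self-adjoint unless $d=3$ and $\ell=0$, in which case its deficiency indices are $(1,1)$.

Let $\bar C_{m,\ell}$ be the Friedrichs extension, and let $\bar C$ be the direct sum of these. The domain of $\bar C_{m,\ell}$ consists of those $f$ in the domain of the closure of $A$ for which $C_{m,\ell}f$ is square summable. By (15), every ladder operator maps this domain into square-summable functions.

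We need the following observation.

$(\ast)$ *If $f$ and $C_{m,\ell}f$ are square summable, and $f$ agrees for small $t$ with a function analytic at $0$, then $f$ is in the domain of $\bar C_{m,\ell}$.*

Indeed, the part of $f$ supported on $t<t_1$ is mapped by $A$ to a function of squared norm $O(t_1^{s-1})$. This tends to zero with $t_1$, since $s>1$. On functions supported on $t\ge t_1$, the operator $A$ is bounded. So truncations of $f$ converge in the graph norm of $A$.

For $d=3$ and $\ell=0$, the maximal domain is spanned over the minimal one by cut-offs of $1$ and $f_1$ near $t=0$. The first lies in the Friedrichs domain by $(\ast)$. The second has $\|Af_1\|^2=\infty$, because $\sum t^{1-s}$ diverges at $0$. So the Friedrichs domain is exactly the part of the maximal domain on which $Af$ is square summable. By (9), $E$ acts on $\ell=0$ through $A$. As no self-adjoint operator has a proper self-adjoint extension, we obtain:

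**Proposition 3.** *For $d\ge4$, the d'Alembertian is essentially self-adjoint on finite vectors. For $d=3$ it is not in any sector, but it has exactly one self-adjoint extension for which $E$ maps each type component of every vector in the domain into the Hilbert space. In both cases the self-adjoint operator is the one defined by $\bar C$.*

## 6 Spectral measure via basic hypergeometric functions

Fix a type, and write the eigenvalue as $\lambda=z+z^{-1}$. From (14),
$$\begin{aligned}(C_{m,\ell}-\lambda)\,t^k={}&q^{-m-s}Q^{-k}(1-q^{s+m}zQ^k)(1-q^{s+m}z^{-1}Q^k)\,t^k\\&+q^{m-s}Q^{-k}(1-Q^k)(1-Q^{k+s-1})\,t^{k-1}.\end{aligned}$$
Hence there is a unique solution analytic at $t=0$ with value $1$ there:
$$\varphi(t;z)=\varphi_{m,\ell}(t;z)={}_2\phi_1\big(q^{s+m}z,\,q^{s+m}/z;\,Q^s;\,Q,\,-Q^{1-m}t\big). \tag{16}$$
It continues analytically to all $t>0$. It is entire in $\lambda$, and real for real $\lambda$.

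Expanding in descending powers gives a second solution on $\Lambda$:
$$\Phi(\xi Q^{-k};z)=(q^{s+m}z)^k\,{}_2\phi_1\big(q^{s+m}z,\,q^{m-s+2}z;\,Qz^2;\,Q,\,-Q^k/\xi\big).$$
The series converges for large $k$, and the difference equation extends it to all $k$. It is analytic in $0<|z|<q^{-1}$. Since
$$\lim_{k\to\infty}Q^{k(s+m)}W(\xi Q^{-k})=N=\xi^s\,\frac{\theta(-Q^m/\xi)}{\theta(-1/\xi)},$$
we have $W^{1/2}\Phi\sim N^{1/2}z^k$. Thus $\Phi$ is square summable at infinity when $|z|<1$.

Watson's connection formula [20, (4.3.2)] states that, for $X<0$ of large modulus and $\beta/\alpha\notin Q^{\mathbb Z}$,
$${}_2\phi_1(\alpha,\beta;\gamma;Q,X)=\frac{(\beta,\gamma/\alpha)_\infty\,\theta(\alpha X)}{(\gamma,\beta/\alpha)_\infty\,\theta(X)}\,{}_2\phi_1\Big(\alpha,\frac{Q\alpha}\gamma;\frac{Q\alpha}\beta;Q,\frac{Q\gamma}{\alpha\beta X}\Big)+(\alpha\leftrightarrow\beta).$$
It holds for all $0<\gamma<1$ by continuity. For $z^2\notin Q^{\mathbb Z}$ it gives
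$$\varphi(\cdot;z)=J(z)\,\Phi(\cdot;1/z)+J(1/z)\,\Phi(\cdot;z), \tag{17}$$
$$J(z)=\frac{(q^{s+m}z,\,q^{s-m}z)_\infty\;\theta(-q^{m-s}z/\xi)}{(Q^s,\,z^2)_\infty\;\theta(-Q^m/\xi)}. \tag{18}$$

The Wronskian
$$\{f,h\}=q^{-m-s}(1+Q^m/t)\,W(t)\,\big(f(t)h(t/Q)-f(t/Q)h(t)\big)$$
of two solutions is constant on $\Lambda$. Letting $t\to\infty$ gives $\{\Phi(\cdot;1/z),\Phi(\cdot;z)\}=N(z-z^{-1})$. Hence $\{\varphi,\Phi\}=N(z-z^{-1})J(z)$, and by analyticity this holds throughout $0<|z|<1$.

For nonreal $\lambda$ and $|z|<1$, put
$$G(t,t';\lambda)=\frac{\varphi(\min(t,t');z)\,\Phi(\max(t,t');z)}{N(z-z^{-1})J(z)}. \tag{19}$$
As a function of $t$, this solves $(C_{m,\ell}-\lambda)G=\delta_{t,t'}/W(t')$. By $(\ast)$ it lies in the domain of $\bar C_{m,\ell}$. So it is the kernel of the resolvent with respect to the weight $W$.

We now apply Stone's formula. Put
$$\omega(z)=\omega_{m,\ell}(z)=\frac1{N\,J(z)\,J(1/z)}. \tag{20}$$
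For $0<\psi<\pi$, the limits $\lambda=2\cos\psi\pm i0$ correspond to $z=e^{\mp i\psi}$, where $J$ does not vanish. By (17), the jump of $G$ divided by $2\pi i$ is $\varphi(t)\varphi(t')\,\omega(e^{i\psi})/(4\pi\sin\psi)$. Since $|d\lambda|=2\sin\psi\,d\psi$, the spectral measure on $(-2,2)$ is $\omega(e^{i\psi})\,d\psi/2\pi$.

There are no eigenvalues at $\lambda=\pm2$. A square-summable solution would have zero Wronskian with $\Phi(\cdot;\pm1)$, as one sees by letting $t\to\infty$. It would then be proportional to $\Phi(\cdot;\pm1)$, which is not square summable.

Off $[-2,2]$ the kernel is meromorphic, with poles at the zeros of $J$ in $0<|z|<1$. By (18), these zeros are simple and form two families:
$$z=q^{\Delta-d/2},\qquad \Delta>d/2,\quad |m|-\ell-\Delta\in\{0,2,4,\dots\}; \tag{21}$$
$$z\in Z_{\varepsilon,\xi}=(-1,0)\cap\big(-\xi q^{d/2-\varepsilon}Q^{\mathbb Z}\big). \tag{22}$$
At such a zero $z_0$ we have $\varphi=\gamma_0\Phi$ with $\gamma_0\ne0$. As $d\lambda=(z-z^{-1})\,dz/z$, the residue of (19) gives the point mass $-1/\big(Nz_0J'(z_0)\gamma_0\big)$. If $z_0^2\notin Q^{\mathbb Z}$, then $\gamma_0=J(1/z_0)$ by (17).

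Suppose instead that $z_0^2\in Q^{\mathbb Z}$. Then the numerator and denominator of $J(1/z)$ both have a simple zero at $z_0$. Change $m$ slightly. By (18), if the zero of $J(z)$ moves to $z_0e^\eta$, then the zero of the numerator of $J(1/z)$ moves to $z_0e^{-\eta}$, while that of its denominator stays fixed. Thus
$$J(1/z)=h(z,\eta)\,\frac{\log(z/z_0)+\eta}{\log(z/z_0)}$$
with $h$ continuous and nonzero. At $z=z_0e^\eta$ the fraction equals $2$. The ratio $\varphi/\Phi$ is continuous in the parameters, so $\gamma_0=2J(1/z_0)$, where $J(1/z_0)$ denotes the value at the removable singularity.

We collect these weights in one function. Put $\mu_{m,\ell}(e^{i\psi})=\omega(e^{i\psi})$ for $0<\psi<\pi$. At the zeros (21) and (22), put
$$\mu_{m,\ell}(z_0)=-\kappa\operatorname*{Res}_{z=z_0}\frac{\omega(z)}z,\qquad \kappa=\begin{cases}1,&z_0^2\notin Q^{\mathbb Z},\\ 1/2,&z_0^2\in Q^{\mathbb Z}.\end{cases} \tag{23}$$
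At all other real $z$, put $\mu_{m,\ell}=0$.

For finitely supported $f$, let $\hat f(z)=\sum_{t\in\Lambda}W(t)f(t)\varphi(t;z)$. We have shown that
$$\|f\|^2=\int_0^\pi|\hat f(e^{i\psi})|^2\mu_{m,\ell}(e^{i\psi})\frac{d\psi}{2\pi}+\sum_{z_0}|\hat f(z_0)|^2\mu_{m,\ell}(z_0), \tag{24}$$
and that the spectral projections of $\bar C_{m,\ell}$ become multiplication by indicator functions. The range of the resulting isometry is closed and invariant under these multiplications. It is the whole $L^2$ space, since for every $z$ some $f$ supported at one point has $\hat f(z)\neq0$. So the transform is unitary.

## 7 Plancherel theorem on the quantum AdS space

It remains to assemble the radial transforms into representations of $U$. The ladder operators commute with $C$ and preserve analyticity at $t=0$, so they map each function (16) to a multiple of another. Evaluating (12) at $t=0$ and then using (15), we find
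$$\begin{aligned}
A^\dagger\varphi_{m+1,\ell+1}&=(Q^s-1)\,\varphi_{m,\ell},& A\varphi_{m,\ell}&=\frac{q^{s-m}\big(\chi(s+m)-\lambda\big)}{Q^s-1}\,\varphi_{m+1,\ell+1},\\
B^\dagger\varphi_{m-1,\ell+1}&=(1-Q^{-s})\,\varphi_{m,\ell},& B\varphi_{m,\ell}&=\frac{q^{2-m-s}\big(\chi(s-m)-\lambda\big)}{1-Q^{-s}}\,\varphi_{m-1,\ell+1}.
\end{aligned} \tag{25}$$
Hence the regular solutions of the Klein–Gordon equation form a $U$-module
$$\mathcal P_\varepsilon(z)=\bigoplus_{m-\ell\in\varepsilon+2\mathbb Z}V_{m,\ell}\,\varphi_{m,\ell}(\cdot;z).$$

Each type occurs once, so every submodule is a sum of types. If $\lambda<2$, no coefficient in (25) vanishes, because $\chi\ge2$. Any two types of a sector are joined by a chain of steps $(\pm1,\pm1)$. By Proposition 1 and (13), $\mathcal P_\varepsilon(z)$ is then irreducible. This covers the *principal series* $z=e^{i\psi}$ and the *strange series* $-1<z<0$.

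Now let $z=q^{\Delta-d/2}$ with $\Delta>d/2$. Define the *discrete series*
$$\mathcal D^\pm_\Delta=\bigoplus_{\pm m-\ell-\Delta\in\{0,2,4,\dots\}}V_{m,\ell}\,\varphi_{m,\ell}(\cdot;z),$$
which lie in the sectors $\varepsilon=\pm\Delta$. The only step leaving $\mathcal D^+_\Delta$ is $B$ at $m-\ell=\Delta$. The only step leaving $\mathcal D^-_\Delta$ is $A$ at $m+\ell=-\Delta$. Both coefficients vanish in (25), so these are submodules.

On the steps inside them, the argument of $\chi$ in (25) exceeds $\Delta-d/2$ in absolute value, so no coefficient vanishes. Every type is joined to $(\pm\Delta,0)$ by such steps. Both modules are therefore irreducible. They are generated by $(a^{-\Delta})^*$, of lowest energy $\Delta$, and by $a^{-\Delta}$, of highest energy $-\Delta$, respectively. By (21), their types are exactly those for which $\mu_{m,\ell}(z)>0$.

All these modules are pairwise inequivalent. The set of types determines the sector and distinguishes the discrete series. For $\mathcal P_\varepsilon(z)$, apply $E$ to type $(m,0)$ and return to that type by $F$. The result is $\chi(d/2+m)-\lambda$ times a nonzero constant independent of $z$, so the module determines $\lambda$.

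Next we compare the measures of neighbouring types. From (18) and (20),
$$\frac{\omega_{m+1,\ell+1}}{\omega_{m,\ell}}=\frac{q^{s-m}\big(\chi(s+m)-\lambda\big)}{(Q^s-1)^2},\qquad \frac{\omega_{m-1,\ell+1}}{\omega_{m,\ell}}=\frac{q^{2-m-s}\big(\chi(s-m)-\lambda\big)}{(1-Q^{-s})^2}. \tag{26}$$
Let $R$ be a ladder operator from a type $\sigma$ to a type $\sigma'$. Write $R\varphi_\sigma=r\varphi_{\sigma'}$ and $R^\dagger\varphi_{\sigma'}=r'\varphi_\sigma$. Comparing (25) with (26) gives $r\omega_\sigma=r'\omega_{\sigma'}$. We claim that
$$r\,\mu_\sigma(z)=r'\,\mu_{\sigma'}(z). \tag{27}$$
On the unit circle this is immediate. At a point mass of both types it follows by taking residues, since $\kappa$ depends only on $z$. If $z$ is a point mass of just one of the types, then the step from that type leaves a discrete series, and both sides vanish. If it is a point mass of neither, both sides vanish again.

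Give each of the modules the scalar product for which the types are orthogonal and
$$\|a^mY\varphi_{m,\ell}\|^2=\frac{(Y,Y)}{\mu_{m,\ell}(z)} .$$
By (27), $R$ and $R^\dagger$ are adjoint for this product. The accompanying maps between types are the same as in Section 4, so $E^*=-KF$ holds. The modules are therefore unitary.

Finally, define the Fourier transform of a finite vector by
$$\mathbf F(a^mYf)(z)=\mu_{m,\ell}(z)\,\hat f(z)\;a^mY\varphi_{m,\ell}(\cdot;z). \tag{28}$$
By Section 6 it extends to a unitary map on each type. Summation by parts gives $\widehat{Rf}=r'\hat f$. Together with (27), this shows that $\mathbf F$ intertwines every ladder operator, and hence $U$.

The same holds on the larger domain of vectors that have finitely many types and lie in the domain of every power of $\bar C$. For such an $f$, the function $r'\hat f$ is the transform of a vector $f'$ of the same kind, because $r'$ is a polynomial in $\lambda$. By (27), $\langle f',h\rangle=\langle f,R^\dagger h\rangle$ for all finitely supported $h$, so $f'=Rf$. This domain is thus $U$-invariant, and it contains the discrete summands.

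We have arrived at the main result.

**Theorem.** *Let $0<q<1$, $d\ge3$, $\varepsilon\in\mathbb R/2\mathbb Z$ and $\xi\in(Q,1]$. With Hilbert space completions understood, the transform (28) is a unitary equivalence of $*$-representations of $U_q(so(2,d))$,*
$$\mathcal H_{\varepsilon,\xi}\cong\int^\oplus_{(0,\pi)}\mathcal P_\varepsilon(e^{i\psi})\,\frac{d\psi}{2\pi}\ \oplus\bigoplus_{z\in Z_{\varepsilon,\xi}}\mathcal P_\varepsilon(z)\ \oplus\bigoplus_{\substack{\Delta>d/2\\ \Delta\in\varepsilon+2\mathbb Z}}\mathcal D^+_\Delta\ \oplus\bigoplus_{\substack{\Delta>d/2\\ \Delta\in-\varepsilon+2\mathbb Z}}\mathcal D^-_\Delta .$$
*The modules on the right are irreducible, unitary and pairwise inequivalent. The operator $\bar C$ becomes multiplication by $z+z^{-1}$, and the Plancherel weights are given by (18), (20) and (23).*

Taking $\varepsilon=0,1$ gives quantum AdS space itself, and for $d=3$ the formula of the Introduction. Integrating over $\varepsilon$ gives the universal cover, where every real $\Delta>d/2$ occurs. Integrating over $\xi$ gives every invariant integral of Proposition 2.

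The theorem also determines the mass spectrum. On $\mathcal D^\pm_\Delta$,
$$\Box=\frac{(q^{\Delta/2}-q^{-\Delta/2})\,(q^{(\Delta-d)/2}-q^{-(\Delta-d)/2})}{(q^{1/2}-q^{-1/2})^2},$$
which tends to $\Delta(\Delta-d)$ as $q\to1$. The principal series fills a bounded band. Its upper edge,
$$-\left(\frac{q^{d/4}-q^{-d/4}}{q^{1/2}-q^{-1/2}}\right)^2,$$
deforms the Breitenlohner–Freedman bound, and its lower edge tends to $-\infty$ as $q\to1$.

Below the band lies the strange series, which is present for every nonzero invariant integral. Since $Z_{\varepsilon,\xi}$ determines $\xi$, different lattices give inequivalent representations. The normalizable positive-energy modules $\mathcal D^+_\Delta$, however, are the same for all lattices.

These results concern real $q$ and the action of the quantum algebra on an invariant dense domain. We have not treated the conjugation of [3] for $|q|=1$, nor the integration of this action to a locally compact quantum group.
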